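\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,tikz,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A one-gadget hardness proof for binary public goods games
    on undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    In a binary public goods game, every vertex of a graph decides whether to
    act, and a binary pattern prescribes its best response to each number of
    acting neighbors. Klimm and Stahlberg proved that the existence of a pure
    Nash equilibrium is $\mathsf{NP}$-complete for every pattern $10^k10^*$
    with $k \geq 1$. We give a short proof of this theorem by a direct
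    reduction from satisfiability. It uses one gadget and one lemma, and it
    treats all values of $k$ alike. The equilibria of the constructed game are
    in bijection with the satisfying assignments. The argument extends in a few
    lines to all non-monotone patterns that start with a one and have finitely
    many ones, a class that Gilboa showed to be hard under Turing reductions.
    For completeness, we include short proofs of the known results on
    decreasing patterns.
\end{abstract}

\section{Introduction}

A lamp above one front door also lights the doors next to it, and whether a
household finds it worthwhile to install one depends on how many of its
neighbors have done so. Bramoull\'e and Kranton~\cite{BK07} modeled such locally
shared \emph{public goods} by a game on a graph. In the binary version of the
game, a vertex is either \emph{active}, meaning that it provides the good, or
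\emph{inactive}. Its preferences are given by a \emph{best-response pattern}
$T = (T_0, T_1, \ldots)$: the vertex wants to be active next to exactly $\ell$
active neighbors if $T_\ell = 1$, and inactive if $T_\ell = 0$. Papadimitriou
and Peng~\cite{PP23} asked for which patterns one can decide efficiently whether
an undirected graph admits a pure Nash equilibrium.

A central case is that of the \emph{picky patterns} $10^k10^*$ with $k \geq 1$,
whose only ones are $T_0$ and $T_{k+1}$. Gilboa and Nisan~\cite{GN22} left these
patterns unresolved and posed $k = 1$ as an open problem. Klimm and
Stahlberg~\cite{KS23} and, independently, Gilboa~\cite{Gil24} showed that they
are hard. Both proofs combine several gadgets, verify them by case analysis, and
handle $k = 1$ separately. The purpose of this note is to show that a single
gadget suffices.

\subsection{Our results}

Our contribution is a new proof that the equilibrium problem is
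$\mathsf{NP}$-complete for every picky pattern (Theorem~\ref{picky}). We
represent each variable of a formula by an edge, and each clause by a vertex
that is adjacent to its literals. The clause vertex lies on $k + 1$ triangles,
and pendant leaves force the three corners of each triangle to play the same
strategy. An active clause vertex would therefore have too many active
neighbors. An inactive one has $k + 1$ active leaves of its own, so it is
content precisely when one of its literals is active as well. The details are in
Section~\ref{sec:picky}, which does not depend on
Sections~\ref{sec:decreasing} and~\ref{sec:weighted} and uses no outside result
other than the $\mathsf{NP}$-completeness of \texttt{SAT}.

Call a pattern \emph{finite} if it has finitely many ones. Our reduction relies
on so few properties of the pattern that it yields hardness, under many-one
reductions, for all finite non-monotone patterns starting with a one
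(Corollary~\ref{finite}). The remaining finite patterns starting with a one are
the \emph{decreasing} patterns $1^k0^*$. For these, Klimm and Stahlberg proved
that best responses reach an equilibrium in $O(n^2)$ steps, and that finding an
equilibrium is $\mathsf{PLS}$-complete in the presence of edge weights. We
include direct proofs of both facts, but claim no new idea for them.
Table~\ref{table} lists the resulting classification.

\begin{table}[ht]
    \centering
    \begin{tabular}{l l l l}
        \toprule
        Existence of a PNE & Finite pattern & Proof & Earlier work \\
        \midrule
        always & $T_0 = 0$ & all vertices inactive & \\
        always & $1^k0^*$ & Theorem~\ref{decreasing} & \cite{Fav85,KS23} \\
        $\mathsf{NP}$-complete & $10^k10^*$ & Theorem~\ref{picky}
            & \cite{Gil24,KS23} \\
        $\mathsf{NP}$-complete & any other & Corollary~\ref{finite}
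            & \cite{Gil24,GN22,KS23} \\
        \bottomrule
    \end{tabular}
    \caption{Existence of a pure Nash equilibrium (PNE) when all vertices follow
        the same finite pattern. Here $k \geq 1$.}
    \label{table}
\end{table}

\subsection{Related work}

Papadimitriou and Peng~\cite{PP23} classify the patterns by complexity on
directed graphs. For undirected graphs, Gilboa and Nisan~\cite{GN22} prove
hardness for several classes, among them the finite non-monotone patterns that
start with $11$. For patterns that start with a zero, they ask for an
equilibrium with at least one active vertex. We do not consider that variant.

Klimm and Stahlberg~\cite{KS23} reduce a one-in-three satisfiability problem to
the game with a picky pattern. They use four gadgets, called \texttt{NEAR-OR},
\texttt{FALSE}, \texttt{EQUIV}, and \texttt{CLAUSE}. The first and the last come
in one version for $k = 1$ and another for $k \geq 2$. Gilboa~\cite{Gil24} also
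starts from one-in-three satisfiability for $k = 1$, with a clause gadget on
$21$ vertices, a negation gadget, and a copy gadget. By further constructions,
that paper obtains $\mathsf{NP}$-completeness under Turing reductions for all
finite non-monotone patterns.

Our building block, a triangle with pendant leaves, is taken from these two
papers. It is the body of the \texttt{NEAR-OR} gadget of~\cite{KS23} for
$k \geq 2$, and a variant is the Force-1-Gadget of~\cite{Gil24}. Gilboa's clause
gadget also contains triangles in which one active corner activates the other
two. A single triangle does not keep a vertex inactive when $k = 1$, because its
three corners can then be active together. Our observation is that the three
corners agree for \emph{every} $k$, so that gluing several triangles at one
vertex excludes the active state uniformly. Leaves at the common vertex then
give an exact disjunction of any arity, which makes all other gadgets
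unnecessary. The shift of a pattern by permanently active neighbors, which we
use in Corollary~\ref{finite}, follows~\cite{GN22,Gil24}.

For a common decreasing pattern $1^k0^*$, an equilibrium is a vertex set that is
both $k$-independent and $k$-dominating, a connection noted in~\cite{Gil24}.
Favaron~\cite{Fav85} proved that every graph has such a set. The potential in
Section~\ref{sec:decreasing} is, up to an additive constant, that of the
congestion game in~\cite{KS23}. Section~\ref{sec:weighted} uses the familiar
correspondence between threshold rules and locally maximal cuts~\cite{SY91}.

\section{Preliminaries}

All graphs are finite, simple, and undirected. To \emph{attach a leaf} to a
vertex $v$ means to add a new vertex whose only neighbor is $v$. A
\emph{pattern} is an infinite binary sequence $T = (T_0, T_1, \ldots)$. In
writing patterns, an exponent denotes repetition and $0^*$ denotes an infinite
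tail of zeros.

\begin{definition}[Binary public goods game]
    The game is given by a graph $G = (V, E)$ with $n$ vertices and a pattern
    $T^v$ for each $v \in V$. In a profile $s \in \{0,1\}^V$, a vertex $v$ is
    \emph{active} if $s_v = 1$, and its \emph{active degree} $\deg_s(v)$ is the
    number of its active neighbors. The vertex \emph{best-responds} if
    $s_v = T^v_{\deg_s(v)}$. A \emph{pure Nash equilibrium} (PNE) is a profile
    in which every vertex best-responds.

    In the \emph{weighted} game, the edges carry positive integer weights and
    the active degree is $\deg_s(v) \coloneqq \sum_{u : \{u,v\} \in E}
    w_{uv} s_u$.
\end{definition}

The \emph{equilibrium decision problem} for a fixed pattern $T$ takes a graph as
input and asks whether the unweighted game with $T^v = T$ for all $v$ has a PNE.
For finite $T$ it lies in $\mathsf{NP}$, since a profile can be checked vertex
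by vertex.

\section{Existence of equilibria for decreasing patterns}\label{sec:decreasing}

Consider a possibly weighted game with patterns $T^v = 1^{k_v}0^*$, where
$k_v \geq 1$, and let
\[
    \Phi(s) \coloneqq \sum_{\{u,v\} \in E} w_{uv} s_u s_v
        - \sum_{v \in V} \bigl(k_v - \tfrac12\bigr) s_v .
\]
Activating an inactive vertex $v$ changes $\Phi$ by
$\deg_s(v) - k_v + \frac12$. This is at most $-\frac12$ if the best response of
$v$ is to be active, and at least $\frac12$ otherwise. Thus, switching a vertex
to its best response lowers $\Phi$ by at least $\frac12$, and switching it away
from its best response raises $\Phi$. In particular, the PNE are the local
minima of $\Phi$ with respect to single switches.

\begin{theorem}[\cite{KS23}]\label{decreasing}
    Every unweighted game with decreasing patterns has a PNE. From any profile,
    one is reached after $O(n^2)$ switches to a best response, made in any
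    order.
\end{theorem}

\begin{proof}
    Replacing $k_v$ by $\min\{k_v, n\}$ changes no best response. After this,
    $|\Phi| \leq n^2$, so at most $4n^2$ such switches can follow one another.
\end{proof}

\section{Hardness of decreasing patterns with weighted edges}
\label{sec:weighted}

Sch\"affer and Yannakakis~\cite{SY91} proved that the following problem is
$\mathsf{PLS}$-complete: given a graph with positive integer edge weights, find
a cut whose weight cannot be increased by moving one vertex to the other side.

\begin{theorem}[\cite{KS23}]
    Finding a PNE of a weighted game with patterns $T^v = 1^{k_v}0^*$ is
    $\mathsf{PLS}$-complete when the weights and the $k_v$ are given in binary.
\end{theorem}

\begin{proof}
    The problem asks for a local minimum of $\Phi$ and thus lies in
    $\mathsf{PLS}$. Given a weighted graph, let $W_v$ be the total weight of the
    edges at $v$ and put $k_v \coloneqq \lfloor W_v/2 \rfloor + 1$. In a PNE
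    $s$, we have $\deg_s(v) \leq W_v/2$ for active $v$ and $\deg_s(v) > W_v/2$
    for inactive $v$. Either way, at least half of the weight at $v$ crosses the
    cut between the active and the inactive vertices, so moving $v$ does not
    improve this cut.
\end{proof}

\section{Hardness of the picky pattern}\label{sec:picky}

Fix $T = 10^k10^*$ with $k \geq 1$, and let $d \coloneqq k + 1$ be the position
of its last one. We will use only that $k$ and $d$ are positive integers with
\begin{align}
    T_0 &= 1 \quad\text{and}\quad T_1 = 0, \label{start} \\
    T_k &= 0 \quad\text{and}\quad T_{k+1} = 1, \label{rise} \\
    T_d &= 1 \quad\text{and}\quad T_\ell = 0 \text{ for all } \ell > d.
        \label{tail}
\end{align}
By~\eqref{start}, a leaf best-responds if and only if it plays the opposite of
its neighbor.

\subsection{The \texttt{OR} gadget}

Let $X$ be a set of vertices, called the \emph{operands}. The \texttt{OR} gadget
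on $X$ consists of the following new vertices (Figure~\ref{fig:or}). Take $d$
triangles that share one vertex $c$, the \emph{center}, and are otherwise
disjoint. Call their other $2d$ vertices the \emph{outer corners}. Attach $d$
leaves to the center and $k$ leaves to each outer corner. Finally, join the
center to every operand. No other edges leave the gadget, and the operands do
not count as gadget vertices.

\begin{figure}[ht]
    \centering
    \tikzset{
        vtx/.style={circle, draw, inner sep=0pt, minimum size=2.2mm},
        op/.style={vtx, fill=black},
        cor/.style={vtx, fill=black!30},
        lf/.style={vtx, fill=white}}
    \newcommand{\orgadget}[3]{%
        \begin{tikzpicture}[baseline=0pt]
            \foreach \p in {80,105,130} {
                \draw (0,0) -- (\p:1.3) node[op] {};
            }
            \node at (105:1.75) {$X$};
            \foreach \p in {#1} {
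                \draw (0,0) -- (\p:1.2) node[lf] {};
            }
            \foreach \p in {#2} {
                \draw (0,0) -- (\p-17:1.1) -- (\p+17:1.1) -- cycle;
                \foreach \q in {-17,17} {
                    \foreach \z in {#3} {
                        \draw (\p+\q:1.1) -- (\p+\q+\z:1.8) node[lf] {};
                    }
                    \node[cor] at (\p+\q:1.1) {};
                }
            }
            \node[cor] at (0,0) {};
            \node at (160:0.42) {$c$};
        \end{tikzpicture}}
    \orgadget{15,35}{225,315}{0}
    \hspace{2cm}
    \orgadget{15,30,45}{205,270,335}{-7,7}
    \caption{The \texttt{OR} gadget for $k = 1$ (left) and $k = 2$ (right).
        Operands are black, the center and the outer corners are gray, and the
        attached leaves are white.}
    \label{fig:or}
\end{figure}

We say that the gadget is \emph{at rest} if its leaves are active and all its
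other vertices are inactive.

\begin{lemma}\label{or}
    In any profile $s$, all vertices of an \texttt{OR} gadget best-respond if
    and only if the gadget is at rest and at least one operand is active.
\end{lemma}

\begin{proof}
    Suppose that the gadget is at rest and that $m$ operands are active. Then
    the leaves best-respond. So do the outer corners by~\eqref{rise}, as they
    have active degree $k$. The center has active degree $d + m$, so
    by~\eqref{tail} it best-responds if and only if $m \geq 1$.

    It remains to show that the gadget is at rest whenever all its vertices
    best-respond. Let $\{c, y, z\}$ be one of the triangles, and suppose that
    exactly one of $c$ and $z$ is active. The $k$ leaves of $y$ play the
    opposite of $y$. Hence $y$ is either active with active degree $1$ or
    inactive with active degree $k + 1$, and neither is a best response
    by~\eqref{start} and~\eqref{rise}. Therefore $s_z = s_c$. By symmetry, all
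    $2d$ outer corners play $s_c$. An active center would thus have active
    degree at least $2d > d$, contrary to~\eqref{tail}. So the center and the
    outer corners are inactive, and their leaves are active.
\end{proof}

\subsection{Reduction}

We reduce from \texttt{SAT}, the $\mathsf{NP}$-complete problem of deciding
whether a formula in conjunctive normal form is satisfiable~\cite{GJ79}.

\begin{theorem}[\cite{KS23}]\label{picky}
    For every $k \geq 1$, the equilibrium decision problem for the pattern
    $10^k10^*$ is $\mathsf{NP}$-complete.
\end{theorem}

\begin{proof}
    Given a formula, create for every variable $x$ two \emph{literal vertices}
    $x$ and $\bar{x}$, joined by an edge. For every clause, add an \texttt{OR}
    gadget whose operands are the literals of that clause. This takes polynomial
    time.

    By Lemma~\ref{or}, all gadget vertices best-respond if and only if all
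    gadgets are at rest and every clause has an active literal. In that case the
    centers are inactive, so the only neighbor of a literal vertex that can be
    active is its negation. By~\eqref{start}, the literal vertices then all
    best-respond if and only if $s_{\bar{x}} = 1 - s_x$ for every variable $x$.
    Thus, the PNE are exactly the profiles in which all gadgets are at rest and
    the active literals are the true literals of a satisfying assignment. In
    particular, a PNE exists if and only if the formula is satisfiable.
\end{proof}

The same reduction covers many more patterns, including the truncated
alternating patterns $(10)^j10^*$, $j \geq 1$, considered in~\cite{KS23}.

\begin{corollary}\label{finite}
    Let $T$ be a finite pattern with $T_0 = 1$ that is not decreasing. Then the
    equilibrium decision problem for $T$ is $\mathsf{NP}$-complete. More
    precisely, there is a polynomial-time many-one reduction from \texttt{SAT}
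    that preserves the number of solutions.
\end{corollary}

\begin{proof}
    If $T_1 = 0$, let $k + 1$ and $d$ be the positions of the second and of the
    last one in $T$. Then $k, d \geq 1$ and \eqref{start}--\eqref{tail} hold, so
    the proofs of Lemma~\ref{or} and Theorem~\ref{picky} apply word for word.
    They give one PNE for each satisfying assignment, and no others.

    Otherwise, $T$ starts with $1^{a+1}0$ for some $a \geq 1$, and the first
    case applies to the pattern $T'$ with $T'_\ell \coloneqq T_{\ell + a}$.
    Given a graph $G$, attach $a$ new leaves to every vertex. As
    $T_0 = T_1 = 1$, these leaves best-respond under $T$ if and only if they are
    active, and they then raise the active degree of every vertex of $G$ by $a$.
    Hence the PNE of the new graph under $T$ are in bijection with those of $G$
    under $T'$.
\end{proof}

\section{Conclusions}

The hardness of the picky patterns rests on three of their features. The initial
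entries $10$ make an edge behave as a variable and a leaf as a negation. A step
from zero to one lets a triangle with leaves copy a strategy. The last one bounds
the active degree of an active vertex, and it lets an inactive vertex test a
disjunction. Up to a shift, every finite non-monotone pattern that starts with a
one has all three. Patterns with infinitely many ones lack the third, and we do
not address their classification, which is left open in~\cite{Gil24}.

\end{document}
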